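\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Out}{\mathrm{Out}}

\title{Line-transitive point-imprimitive linear spaces\\ with Fang--Li parameter greater than twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear space with $v$ points, line size $k$ and $r$ lines on each point, admitting a line-transitive, point-imprimitive group. Such spaces have been classified when $m=\gcd(k,r)$ is at most $12$, and for general $m$ the conditions of Fang and Li give $v=O(m^8)$. We prove that $v\le(\binom m2-1)^2$, with at most finitely many exceptions. This is the Delandtsheer--Doyen bound with $\gcd(k,r)$ in place of $k$. We also extend the classification: $\PG(2,13)$ is the only example with $m=14$, there is none with $m=18$, and the case $m=16$ reduces to a single group acting on $721$ points.
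\end{abstract}

\begin{center}
\begin{tabular}{|ll|}\hline
1&Introduction\\
2&Basic facts and outline of the strategy\\
3&Restrictions from normal subgroups\\
4&Restrictions on primitive groups\\
5&Bounding the number of points\\
6&Parameters and groups for $k^{(r)}=14,16,18$\\
7&Analysing the remaining cases\\ \hline
\end{tabular}
\end{center}

\section{Introduction}

In a \emph{finite linear space} $\cS=(\cP,\cL)$, each pair of points of the finite set $\cP$ belongs to a unique member of a family $\cL$ of subsets called lines. Suppose that a group $G$ of automorphisms is transitive on lines. Then $G$ is transitive on points \cite{Block}, all lines have the same size $k$, and all points lie on the same number $r$ of lines. We write $v=|\cP|$ and $b=|\cL|$, and assume that $\cS$ is \emph{non-trivial}, meaning $2<k<v$. Our subject is the case where $G$ is imprimitive on points.

In this case Delandtsheer and Doyen \cite{DD} showed that $v\le(\binom k2-1)^2$. Fang and Li \cite{FL} found that $v$ can be bounded using only the divisor $k^{(r)}=\gcd(k,r)$ of $k$, although their conditions allow $v$ to be of the order of $(k^{(r)})^8$. Betten, Delandtsheer, Law, Niemeyer, Praeger and Zhou \cite{B} determined all examples with $k^{(r)}\le8$: the planes $\PG(2,4)$ and $\PG(2,7)$, two spaces with $(v,k)=(91,6)$, and $467$ spaces with $(v,k)=(729,8)$. Guan, Tian and Zhou \cite{GTZ} reached $k^{(r)}\le10$, and Hao, Guan and Wang \cite{HGW} reached $k^{(r)}\le12$. The only further examples are $\PG(2,9)$ and $\PG(2,11)$.

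Our first result applies to all values of $k^{(r)}$. It lowers the exponent $8$ to $4$.

\begin{theorem}\label{bound}
Let $\cS$ be a non-trivial linear space admitting a line-transitive, point-imprimitive group. With at most finitely many exceptions $\cS$, either $k=k^{(r)}$, or $k<r<\frac25(k^{(r)})^2$. Consequently, with at most finitely many exceptions,
\[
v\le\left(\binom{k^{(r)}}2-1\right)^2 .
\]
\end{theorem}

Equality holds for the spaces on $729$ points. Our second result carries the classification past $k^{(r)}=12$.

\begin{theorem}\label{class}
Let $G$ be a line-transitive, point-imprimitive group of automorphisms of a non-trivial linear space $\cS$.
\begin{enumerate}
\item[(a)] If $k^{(r)}=14$, then $\cS=\PG(2,13)$.
\item[(b)] If $k^{(r)}=16$, then $(v,k)=(721,16)$ and $G$ is a Frobenius group $Z_{721}:Z_3$.
\item[(c)] The value $k^{(r)}=18$ does not occur.
\end{enumerate}
\end{theorem}

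A Singer cycle shows that (a) occurs. We do not decide whether (b) occurs. Both theorems depend on the classification of finite simple groups.

\section{Basic facts and outline of the strategy}

The following is assumed from now on, except in the general results of Section~\ref{sec:prim}.

\medskip\noindent
{\sc Hypothesis.} The group $G\le\mathrm{Aut}(\cS)$ is line-transitive and point-imprimitive on the non-trivial linear space $\cS$. The letter $\alpha$ denotes a point and $\lambda$ a line. We abbreviate the Fang--Li parameters to
\[
m=k^{(r)}=\gcd(k,r),\qquad u=k^{(v)}=\gcd(k,v),\qquad \beta=b^{(r)}=\gcd(b,r).
\]

We have $k=mu$, $r=m\beta$, $b=v\beta/u$ and $\gcd(\beta,v)=1$. Fisher's inequality gives $u\le\beta$, and so $u<\beta$ if $u>1$. Also
\begin{equation}\label{eq:v}
v=m\beta(mu-1)+1<m^2\beta^2 .
\end{equation}
Given a non-trivial $G$-invariant partition with $d$ classes of size $c$, two points in the same class form an \emph{inner pair}. We use the facts below, all of which are collected in \cite{B}.

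\begin{enumerate}
\item[(F1)] \cite{FL} There are positive integers $\gamma,\delta$ with $c=\gamma\beta+1$ and $d=\delta\beta+1$, such that $\gamma u$ and $\delta u$ are even and
\[
\gamma+\delta+\gamma\delta\beta=m(mu-1),\qquad \gamma\delta<m^2,\qquad u\mid(\gamma+m)(\delta+m).
\]
Each line contains $\gamma u/2$ inner pairs.
\item[(F2)] \cite{DNP} Every orbit of $G_\alpha$ on $\cP\setminus\{\alpha\}$ has length divisible by $\beta$.
\item[(F3)] \cite{HM} The non-empty intersections of a line with the classes do not all have the same size. In particular, $G$ is not flag-transitive.
\item[(F4)] \cite{CS,Dav} A non-identity element of $G$ fixes at most $r+k-3$ points, and every involution fixes a point.
\item[(F5)] \cite{CP93} A point-intransitive normal subgroup is faithful on each of its orbits. If it is abelian, then it has odd order.
\item[(F6)] \cite{CP01} If $G$ has no point-intransitive minimal normal subgroup, then $G$ is almost simple.
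\end{enumerate}

For almost simple $G$, with socle $T$, we combine (F3) with known results.
\begin{enumerate}
\item[(F7)] The group $T$ is of Lie type \cite{CNP,CSp}. If it is classical, its dimension is at most $25$ \cite{CGZ}. Its characteristic does not divide $\beta$ \cite{G1}. If $T=\PSL(3,q)$, then $T_\alpha\cong\PSL(3,q_0)$ for a subfield of order $q_0$ \cite{G2}.
\end{enumerate}

By (F6) there are three cases: $G$ is almost simple and quasiprimitive, or it has an intransitive minimal normal subgroup, which may be non-abelian or abelian. Section~\ref{sec:normal} restricts the last two cases. Section~\ref{sec:prim} shows that (F2) usually forces a primitive group involved in $G$ to have degree at least about $\beta^2$. Imprimitivity supplies two such degrees, so that $v$ is at least about $\beta^4$, and then (\ref{eq:v}) bounds $\beta$ in terms of $m$. Divisibility of subdegrees was exploited earlier by Li and Liu \cite{LL}, by Camina, Neumann and Praeger \cite{CNP}, and, for flag-transitive spaces, by Saxl \cite{Saxl}.

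\section{Restrictions from normal subgroups}\label{sec:normal}

\begin{lemma}\label{lem:orbits}
Let $N$ be a point-intransitive normal subgroup of $G$, and let $\alpha'\ne\alpha$. Then $\beta$ divides $|G_\alpha:N_\alpha G_{\alpha\alpha'}|$, which is the number of $N_\alpha$-orbits in the $G_\alpha$-orbit of $\alpha'$.
\end{lemma}

\begin{proof}
We first recall why the $N$-orbits on lines have length dividing $v$ (see \cite[Proposition 4.1]{DNP}). Let $P$ be a Sylow $p$-subgroup of $N_\alpha$. If $p\nmid r$, then $P$ fixes a line through $\alpha$. If $p\mid r$, then $p\nmid v$, so $P$ fixes a point in each $N$-orbit and again fixes a line. Thus $|N_\alpha|$ divides $|N_\lambda|$, as required.

It follows that $\beta$ divides the number $|G:NG_\lambda|$ of $N$-orbits on lines. Taking $\lambda$ through $\alpha$ and $\alpha'$, we see that $\beta$ divides $|G:NG_{\alpha\alpha'}|$. Since $|G:NG_\alpha|$ divides $v$, the number $\beta$ divides $|NG_\alpha:NG_{\alpha\alpha'}|=|G_\alpha:N_\alpha G_{\alpha\alpha'}|$.
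\end{proof}

\begin{proposition}\label{prop:nonab}
Let $N=T^j$ be a point-intransitive minimal normal subgroup of $G$, with $T$ non-abelian simple. Then $\beta$ divides $j|\Out(T)|$. In particular, $\beta=O(\log^2v)$.
\end{proposition}

\begin{proof}
Let $s$ be a prime dividing $\beta$, and let $S\le G_\alpha$ be a Sylow $s$-subgroup of $G$. Choose a simple factor $T_1$ of $N$ whose $S$-orbit has length dividing $j$. Then $N_S(T_1)$ is a Sylow subgroup of $N_G(T_1)$. Its intersection with $T_1\times C_G(T_1)$ is therefore $(S\cap T_1)\times C_S(T_1)$, and the index of this subgroup in $S$ divides $j|\Out(T)|$. By (F5) the $T_1$-orbit of $\alpha$ contains a point $\alpha'\neq\alpha$. Now $S\cap T_1\le N_\alpha$ and $C_S(T_1)\le G_{\alpha\alpha'}$, so Lemma~\ref{lem:orbits} gives the first assertion.

Choose a minimal set of simple factors whose product is transitive on $\alpha^N$, and let its size be $i$. Adding these factors one at a time enlarges the orbit of $\alpha$ at each step, so $2^i\le v$. The product of the other factors is semiregular on $\alpha^N$, so $60^{j-i}\le v$. Finally, $|\Out(T)|=O(\log v)$ because $T$ acts faithfully on at most $v$ points (see \cite{GMP}).
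\end{proof}

\begin{proposition}\label{prop:ab}
Let $V$ be an abelian point-intransitive minimal normal subgroup of $G$. Take its orbits as classes, and put $Y=C_G(V)$.
\begin{enumerate}
\item[(a)] The group $V$ is semiregular on lines, and $Y_\lambda$ fixes both points of each inner pair on $\lambda$.
\item[(b)] If $Y$ is point-transitive, then $u=1$.
\item[(c)] The number of $Y$-orbits on points divides $|\GL(V)|$. If $\beta>1$ and $V$ is cyclic, then $Y$ is point-transitive.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (F5), $V$ is regular on each class. Let $\{\alpha,\alpha^a\}\subseteq\lambda$, where $1\ne a\in V$. Both $\lambda$ and $\lambda^a$ contain the $V_\lambda$-orbit of $\alpha^a$. If $V_\lambda\ne1$, this forces $a\in V_\lambda$. Every class meeting $\lambda$ then does so in $|V_\lambda|$ points, contrary to (F3). Hence $V_\lambda=1$ and $\lambda\cap\lambda^a=\{\alpha^a\}$. As $Y_\lambda$ fixes both lines, it fixes $\alpha^a$, and hence also $\alpha$.

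(b) By (a), $v$ divides $|Y:Y_\lambda|$, which divides $b=v\beta/u$. So $u=1$.

(c) The group $G/Y\le\GL(V)$ is transitive on the $Y$-orbits. If it is abelian, then $G_\alpha$ fixes each of them. An orbit not containing $\alpha$ would then have length dividing $v$ and divisible by $\beta$.
\end{proof}

\section{Restrictions on primitive groups}\label{sec:prim}

\subsection{Subdegrees}

Call a transitive permutation group \emph{$\beta$-divisible} if $\beta$ divides all its non-trivial subdegrees. Its degree is then congruent to $1$ modulo $\beta$. A subgroup fixing two points has index divisible by $\beta$ in the stabiliser of either.

\begin{lemma}\label{lem:div}
\begin{enumerate}
\item[(a)] Under the {\sc Hypothesis}, if $G_\alpha\le K<H\le G$, then $H$ is $\beta$-divisible on the cosets of $K$.
\item[(b)] In a $\beta$-divisible group, each non-identity element has at least $\beta$ conjugates.
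\item[(c)] Let a primitive $\beta$-divisible group of degree $d$ have a minimal normal subgroup $T^j$, with $T$ non-abelian simple. Suppose that $\beta\nmid j|\Out(T)|$. Then the group lies in $X_0\wr S_j$ in product action, where $X_0$ is primitive of degree $d^{1/j}$, has socle $T$, and is $(\beta/\gcd(\beta,j))$-divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F2), the block $\alpha^K$ has size congruent to $1$ modulo $\beta$. The union of any other $K$-orbit of its images has size divisible by $\beta$.

(b) If $g$ moves $\omega$, then the centraliser of $g$ in the stabiliser of $\omega$ fixes $\omega^g$. (This observation is used in \cite{CNP}.)

(c) By the O'Nan--Scott theorem, either the group has the stated product form, possibly with $j=1$, or $d$ is a power of $|T|$. In the former case a non-trivial subdegree $e$ of $X_0$ gives a union of non-trivial suborbits of size $je$, as required. In the latter case let $S$ be a Sylow subgroup for a prime dividing $\beta$, fixing a point $\omega$. This prime does not divide $|T|$, so $|S:C_S(T_1)|$ divides $j|\Out(T)|$ for a suitable simple factor $T_1$. Since $C_S(T_1)$ fixes the non-trivial orbit $\omega^{T_1}$ pointwise, we obtain $\beta\mid j|\Out(T)|$, a contradiction.
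\end{proof}

\subsection{Groups of Lie type}

Write a simple group of Lie type in characteristic $p$ as $T=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group with Weyl group $W$, and $F$ is a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice. This is the usual field parameter, or its square root for the Suzuki and Ree groups. Put $[n]=(q^n-1)/(q-1)$, and let $\Phi_e$ be the $e$th cyclotomic polynomial. In the next result, the integer $C$ and all implied constants depend only on the rank of $\bG$.

\begin{proposition}\label{prop:lie}
Let $X$ be a primitive $\beta$-divisible group with socle $T$ and point stabiliser $H$, where $p\nmid\beta$ and $q$ is sufficiently large in terms of the rank. Suppose that $\beta'=\beta/\gcd(\beta,|W||\Out(T)|)$ exceeds $1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is parabolic, $X$ involves no graph automorphism, $|X:H|>q^D$, and one row of the following table applies.
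\[
\begin{array}{|l|c|c|}\hline
\text{action}&D&\beta\text{ divides}\\ \hline
\PSL(n,q)\text{ on subspaces of (co)dimension }i<n/2&i(n-i)&C[n-i]\\
\POm^+(2n,q),\ n\ge5\text{ odd, on singular }n\text{-spaces}&n(n-1)/2&[n]\\
E_6(q),\text{ type }P_1\text{ or }P_6&16&C(q^4+1)\\
E_6(q),\text{ type }P_3\text{ or }P_5&25&[4][5]\\ \hline
\end{array}
\]
\item[(b)] $H=N_X(\bH)$, where $\bH$ is an $F$-stable connected reductive subgroup of maximal rank and of codimension $D>0$. Moreover $q^D=O(|X:H|)$, and $\beta'$ divides both $|\bH^F|$ and $q^{D/2}-\varepsilon$ for some $\varepsilon=\pm1$.
\end{enumerate}
In case (b), either $\beta'=O(q^{D/2-1})$, or the action is \emph{extremal}. By this we mean that $D=2h$, $|X:H|=q^h(q^h+\varepsilon)/2$, and $(\bG,\bH)$ has type $(G_2,A_2)$ or $(B_h,D_h)$. Here $B_1=A_1$, $D_1$ is a torus, and $C_h$ may replace $B_h$ if $p=2$.
\end{proposition}

\begin{proof}
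\emph{Step 1: parabolic stabilisers.} If $H\cap T$ is conjugate to its opposite, then its opposites form a suborbit of $p$-power length, which is impossible. This leaves the listed actions, without graph automorphisms. For $\PSL(n,q)$ the non-trivial subdegrees are $q^{e^2}\binom ie_q\binom{n-i}e_q$, for $1\le e\le i$. The $e$th of these polynomials is prime to $\Phi_e$, and the first is $q[i][n-i]$. So their greatest common divisor divides $q[n-i]$. The second row has a subdegree $q^{(n-1)(n-2)/2}[n]$. The third has subdegrees $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$, and the fourth has a subdegree $q[4][5]$. Thus (a) holds. Assume from now on that $H$ is not parabolic.

\emph{Step 2: $H$ contains a maximal torus of $T$.} Let $s$ be a prime dividing $\beta'$, and let $S\le H$ be a Sylow $s$-subgroup of $X$. A nilpotent $p'$-subgroup of $\bG^F$ normalises an $F$-stable maximal torus \cite[II.5]{SS}. Choose such a torus $\bT$ for $S\cap T$, and put $S_0=S\cap T\cap\bT$. Then $|S:S_0|$ divides $|W||\Out(T)|$. Hence
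\begin{equation}\label{eq:two}
\text{if }S_1\le S_0\text{ and }C_T(S_1)\not\le H,\text{ then the $s$-part of }\beta'\text{ divides }|S_0:S_1|,
\end{equation}
because such an $S_1$ fixes two points. Taking $S_1=S_0$ shows that $\bT^F\cap T\le H$.

\emph{Step 3: the subgroup $\bH$.} Larsen and Pink \cite[Theorems 0.5 and 0.6]{LP} give a representation of $\bG$, depending only on the root system, with the following property. Every finite subgroup either preserves a subspace that $\bG$ does not preserve, or lies between $(\bG^{F_1})'$ and $\bG^{F_1}$ for a Steinberg endomorphism $F_1$.

Apply this to $H\cap T$. In the second alternative, let $q_1$ be the parameter of $F_1$. Abelian $p'$-subgroups of $\bG^{F_1}$ have order $O(q_1^{\,\mathrm{rank}\,\bG})$, so Step 2 gives $q=O(q_1)$. Then $|T:H\cap T|$ is bounded, which is false for large $q$. So $H\cap T$ preserves a subspace $U$ that is not $\bG$-invariant.

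Let $\bH$ be generated by all $F$-stable maximal tori $\bT_1$ with $\bT_1^F\cap T\le H$. The characters of $\bT_1$ that are trivial on $\bT_1^F$ form the image of $F-1$ on the character lattice, and $|\bT_1^F:\bT_1^F\cap T|$ is bounded. For large $q$, distinct weights of our fixed representation therefore have distinct restrictions to $\bT_1^F\cap T$. Thus each $\bT_1$ preserves $U$. So $\bH$ is a proper closed connected subgroup, invariant under $F$ and $H$. It is reductive, as otherwise the Borel--Tits theorem would make $H$ parabolic. By maximality $H=N_X(\bH)$, and the order formulae give
\[
|X:H|=q^{D/2}g(q)/\kappa .
\]
Here $\kappa=|N_{\bG}(\bH)^F:\bH^F|\le|W|$, and $g$ is one of finitely many monic polynomials, with degree $D/2$ and $g(0)=\pm1$.

\emph{Step 4: the congruence.} Return to $s$ and $\bT$, and let $\sigma$ be the $s$-part of $\beta'$. Let $\Omega$ be the set of $D$ roots of $\bG$, relative to $\bT$, that are not roots of $\bH$. For $\chi\in\Omega$, let $S_1$ be the kernel of $\chi$ on $S_0$. The connected group $C_{\bG}(S_1)^\circ$ contains the root subgroup of $\chi$, so it is not contained in $N_{\bG}(\bH)$. Counting $F$-fixed points gives $C_T(S_1)\not\le H$ for large $q$. By (\ref{eq:two}), $\sigma$ divides the order of the cyclic group $\chi(S_0)$. In particular $\sigma$ divides $|\bH^F|$.

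Now $F$ permutes $\Omega$. If the orbit of $\chi$ has length $l$, then $|\chi(S_0)|$ divides $q^l-1$. If this orbit is \emph{symmetric}, that is, contains $-\chi$, then $|\chi(S_0)|$ divides $q^{l/2}+1$. The other orbits occur in opposite pairs. Multiplying these congruences gives
\[
q^{D/2}\equiv\varepsilon\pmod\sigma,\qquad \varepsilon=(-1)^{\text{number of symmetric orbits}}.
\]
Symmetric orbits have even length, so $\varepsilon$ is the sign of the permutation induced by $F$ on $\Omega$. Replacing $\bT$ by another $F$-stable maximal torus of $\bH$ multiplies this permutation by an element of the Weyl group of $\bH$. A reflection in that group has no symmetric orbit on $\Omega$, and so acts evenly. Hence $\varepsilon$ is independent of $s$, and (b) follows.

\emph{Step 5: extremal actions.} Suppose that the bound $\beta'=O(q^{D/2-1})$ fails. Since $|X:H|\equiv1\pmod{\beta'}$, the number $\beta'$ divides the value at $q$ of the polynomial $g(z)-(z^{D/2}-\varepsilon)-\varepsilon\kappa$. This has degree less than $D/2$, so it must vanish. Its constant term gives $\kappa=2$, and thus $g=z^{D/2}+\varepsilon$.

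It follows that $\Phi_D$ divides the order polynomial of $\bG^F$. For $\varepsilon=1$ this is because $\Phi_D\mid g$. For $\varepsilon=-1$ it is because $\beta'$ divides both $q^{D/2}+1$ and $|\bG^F|$. So $D$ is at most $n$ for $\PSL(n,q)$, at most $2n$ for $\PSU(n,q)$, and at most twice the rank for the other classical groups. For $G_2$, ${}^2B_2$, ${}^2G_2$, ${}^3D_4$, $F_4$, ${}^2F_4$ and type $E$, it is at most $6$, $8$, $12$, $12$, $12$, $24$ and $30$ respectively.

Apart from the pairs in the statement, the only $F$-stable subsystem subgroups meeting these conditions are $\GU(n-1,q)$ in $\PSU(n,q)$, and tori in $\PSU(3,q)$, ${}^2B_2$ and ${}^2G_2$. The first has $\kappa=1$. For the tori, $\beta'\le|\bH^F|=O(q^2)$, while $D\ge6$.
\end{proof}

\subsection{Linear groups with long orbits}

\begin{lemma}\label{lem:linear}
Fix $\eta>0$. Let $X\le\GL(V)$ be irreducible, where $|V|=\ell^a$ and $\ell$ is prime. Suppose that all orbits on non-zero vectors have length at least $|V|^\eta$. Then $X$ has normal subgroups $Z$ and $E$ such that:
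\begin{enumerate}
\item[(a)] each element of $Z$ has $(2a)^{O(1)}$ conjugates;
\item[(b)] $E$ is a product of $O(\log 2a)$ components, each of which, modulo its centre, is alternating of degree $O(a)$ or of Lie type in characteristic $\ell$;
\item[(c)] $|X:ZE|\le\exp(O(\log^32a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For primitive $X$ we use the standard structure of primitive linear groups (see \cite{GMP}). A maximal abelian normal subgroup $Z$ is cyclic and spans a field, so $B=C_X(Z)$ has index at most $a$. The group $F^*(B)/Z$ is a direct product of at most $\log_2a$ factors. Each is elementary abelian of order at most $a^2$, or simple with a faithful projective representation of degree at most $a$. Also $B/F^*(B)$ embeds in the outer automorphism group of this product. By the lower bounds for representation degrees \cite[Section 5.3]{KL}, an alternating factor has degree $O(a)$, and a simple factor not allowed in (b) has order $(2a)^{O(\log 2a)}$. Every simple factor has $(2a)^{O(1)}$ outer automorphisms. This gives (a)--(c).

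In general $X\le X_1\wr S_h$, where $X_1$ is the primitive group induced on a summand of order $|V|^{1/h}$. The orbit condition gives $h|V|^{1/h}\ge|V|^\eta$, so $h$ is bounded. Take $Z_1,E_1$ for $X_1$, and put $Z=X\cap Z_1^h$ and $M=X\cap(Z_1E_1)^h$. Then $Z$ is central in $M$. Since $M$ is normal in $X$, its projection to each simple factor of $(Z_1E_1/Z_1)^h$ is trivial or surjective. So $M/Z$ is a direct product of such simple groups, and we take $E=M'$.
\end{proof}

\section{Bounding the number of points}\label{sec:bound}

In this section we prove that only finitely many spaces have $u>1$ and $\beta\ge2m/5$. Suppose that there is an infinite sequence of them. By (\ref{eq:v}),
\begin{equation}\label{eq:seven}
v<7\beta^4,
\end{equation}
so $\beta\to\infty$. We pass to subsequences without comment. Write $A\preceq B$ if $A\le B\beta^{o(1)}$, and $A\prec B$ if $A\le B\beta^{-\eta}$ for a fixed $\eta>0$. Then $\beta^4\prec v$ is a contradiction. Proposition~\ref{prop:nonab} already excludes non-abelian intransitive minimal normal subgroups.

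We shall apply Proposition~\ref{prop:lie} to groups of bounded rank and of degree $d_0\le v$, with $\beta$ possibly divided by a factor $\beta^{o(1)}$. Each of $q,\beta$ is then bounded by a fixed power of the other, and $\beta\preceq\beta'$. The proposition gives the following.
\begin{enumerate}
\item[(P)] In case (a), $\beta^3\prec d_0$, with these exceptions. For $\PSL(n,q)$ with $i=2$, and for $\POm^+(10,q)$, we have $\beta^2\prec d_0$. For $\PSL(n,q)$ with $i=1$, we have $\beta\prec d_0$.
\item[(R)] In case (b), $\beta^2\preceq d_0$. Moreover $\beta^2\prec d_0$ unless the action is extremal.
\end{enumerate}

\subsection{The quasiprimitive case}

Suppose that $G$ is almost simple with point-transitive socle $T$. By (F7), $T$ has Lie type and bounded rank, and its characteristic $p$ does not divide $\beta$. Choose $G_\alpha\le K<H<G$ with $H$ maximal in $G$ and $K$ maximal in $H$, taking $H$ parabolic if possible. Put $d=|G:H|$ and $d_1=|H:K|$, so that $v\ge dd_1$. Both actions are $\beta$-divisible.

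Let $R$ be the unipotent radical of $H\cap T$ if $H$ is parabolic, and let $R=1$ otherwise. Then $H/R$ has a normal subgroup $ZL$ of index $O(\log q)$. Here $L$ is a product of quasisimple groups of Lie type in characteristic $p$, and $Z$ is a normal subgroup of $H/R$ that is central in $ZL$. In a primitive $\beta$-divisible quotient of $H/R$, Lemma~\ref{lem:div}(b) shows that $Z$ has trivial image and $L$ does not. Lemma~\ref{lem:div}(c) and Proposition~\ref{prop:lie} therefore apply to that quotient, for a simple factor $T_1$ of $L/Z(L)$.

\smallskip\noindent
{\sc Case 1: $H$ is not parabolic.} Suppose that the stabiliser in $T_1$ is parabolic. Then $K$ normalises the non-trivial group $O_p(K\cap L)$. By the Borel--Tits theorem, $G_\alpha$ normalises a proper parabolic subgroup of $T$, against the choice of $H$. Thus (R) applies to both actions. By (\ref{eq:seven}) both are extremal, the second has simple socle, and both degrees are $\beta^{2+o(1)}$.

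So $\bH$, of type $D_h$ or $A_2$, has a simple factor of type $A_1$, $B$, $C$ or $G_2$. This forces $h=2$, $T=\PSp(4,q)$ and $\beta=q^{2+o(1)}$. Hence $T_1=\PSL(2,q^2)$ and $\beta'$ divides $q^2+1$. It follows that $K\cap T$ is the normaliser of a torus of odd order $(q^2+1)/\gcd(2,q-1)$, with cyclic quotient of order $4$. All involutions of $K\cap T$ are conjugate. However, $T$ has involutions with different centraliser orders, and each of them fixes a point by (F4). This is a contradiction.

\smallskip\noindent
{\sc Case 2: $H$ is parabolic.} As $d_1>\beta$, we are in one of the exceptions in (P). In each of them $R$ is an abelian minimal normal subgroup of $H$, of order $q^D$.

Suppose that $i=2$ or $T=\POm^+(10,q)$, and put $n_1=n-2$ or $5$ respectively. Then $\beta\mid C[n_1]$. If $R\not\le K$, then $d_1=q^D\succeq\beta^2$. If $R\le K$, then (P) and (R) give $d_1\succeq\beta^2$ unless $T_1=\PSL(n_1,q)$ acts on points or hyperplanes. In that event $\beta$ also divides $[n_1-1]$, so it is bounded. Hence $d_1\succeq\beta^2$, and $\beta^4\prec v$.

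So $T=\PSL(n,q)$ and $i=1$. By (F7), $n\ge4$. Put $N=n-1$. The only non-trivial subdegree is $q[N]$, so $\beta\mid[N]$. We claim that every primitive $\beta$-divisible quotient of $H/R$ has degree $e$ satisfying $\beta^4\prec de$. Its socle is $\PSL(N,q)$, and it involves no graph automorphism.

Suppose first that it acts on subspaces of dimension or codimension $i_1<N/2$. For $i_1\ge3$ the claim follows from (P). For $i_1\le2$ we have $\beta\mid C\gcd([N],[N-i_1])$. This excludes $i_1=1$, and gives $\beta=O(q)$ and $de>q^{11}$ if $i_1=2$.

Otherwise its stabiliser is irreducible and of maximal rank. Its codimension is $D_1=N^2(1-1/t)$ for a divisor $t>1$ of $N$. Then $N+D_1>4(N-1)$, which suffices, unless $(N,t)=(4,2)$. In that case $e$ is $q^4(q^2+1)[3]/2$ or $q^4(q^3-1)(q-1)/2$. So $\beta\le\gcd([4],e-1)=O(q^2)$, and the claim follows.

The claim shows that $R\not\le K$, so $K$ is a complement to $R$. Applied to $K\cong H/R$, it also shows that $G_\alpha=K$. The centre of a Levi subgroup of $T$ contains a non-identity scalar on $R$, so all complements to $R$ in $H\cap T$ are Levi subgroups. Thus $\cP$ is the set of non-incident point-hyperplane pairs of $\PG(N,q)$, and $v\sim q^{2N}$.

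A transvection fixes $([N]-1)q^{N-1}\ge q^{2N-2}$ such pairs. As $k\le\sqrt v+1$ and $N\ge3$, (F4) gives $r\ge(1-o(1))q^{2N-2}$. Hence $k\le(1+o(1))q^2$, while $m=r/\beta\ge(1-o(1))q^2$. This contradicts $k/m=u\ge2$.

\subsection{The case of an abelian normal subgroup}\label{sub:abelian}

It remains to consider an abelian intransitive minimal normal subgroup $V$, of order $\ell^a$ with $\ell$ an odd prime. We view $V$ as a vector space. By (F2), each $G_\alpha$-invariant subspace or quotient of $V$ has order congruent to $1$ modulo $\beta$. By Proposition~\ref{prop:ab}, $Y=C_G(V)$ is intransitive.

Let $X=G/Y\le\GL(V)$, and choose a maximal subgroup $H$ of $X$ containing $G_\alpha Y/Y$. The group $\bar X$ induced on its $d$ cosets is primitive and $\beta$-divisible. Also $v\ge|V|d$, so both $|V|$ and $d$ lie between $\beta$ and $7\beta^3$.

\smallskip\noindent
{\sc Step 1: the socle of $\bar X$.} Apply Lemma~\ref{lem:linear} with $\eta=1/4$. The bounds in parts (a) and (c) are $\beta^{o(1)}$. By Lemma~\ref{lem:div}(b), $Z$ has trivial image in $\bar X$, and some component $L_1$ of $E$ has non-trivial image $T$. The group $T$ is not alternating, since a $3$-cycle would have too few conjugates. So $T$ has Lie type in characteristic $\ell$. The product $L=L_1\cdots L_j$ of the conjugates of $L_1$ maps onto a minimal normal subgroup $T^j$ of $\bar X$, and $j|\Out(T)|=\beta^{o(1)}$. Lemma~\ref{lem:div}(c) gives a primitive group $X_0$ with socle $T$ and degree $d_0$, where $d=d_0^j$.

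\smallskip\noindent
{\sc Step 2: the rank is bounded.} Let $T$ be classical of dimension $n$. It has fewer than $q^{2n}$ long root elements, so $\beta\le jq^{2n}$ by Lemma~\ref{lem:div}(b). Hence $|V|,d_0\le q^{7n}$.

Suppose that $n\ge70$. The bounds on maximal subgroups and modules in \cite[Chapter 5]{KL} now give two conclusions. First, $H\cap L_i$ stabilises a proper non-zero subspace of dimension or codimension at most $8$ in the natural module, and has a composition factor there of dimension at least $n-16$. Secondly, $V=\bigoplus_i[V,L_i]$, and each $[V,L_i]$ is a sum of natural modules and their duals.

The remaining, small, composition factors of $H\cap L$ on $V$ have orders with product at most $|V|^{16/n}$. In $V$ or in its dual, the sum of the small simple submodules is non-zero, and it is $H$-invariant. Thus $\beta<|V|^{16/n}<|V|^{1/4}$, a contradiction. So $n<70$, and Proposition~\ref{prop:lie} applies to $X_0$.

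\smallskip\noindent
{\sc Step 3: parabolic actions.} Here $R=O_\ell(H\cap L)$ is non-trivial, so $C_V(R)$ is a proper non-zero $H$-invariant subspace. Therefore $|V|>\beta^2$. By (P) we must have $j=1$, with $T=\PSL(n,q)$ acting on points or hyperplanes, where $n\ge3$. Then $\beta\preceq q^{n-2}$ and $\beta\prec d$.

If $V$ has an $L$-constituent other than the natural module or its dual, then $|V|\ge q^{n(n-1)/2}\ge q^{3(n-2)}$ by \cite[Section 5.4]{KL}. Otherwise $V$ is homogeneous for $L$, as $X$ induces no graph automorphism. Then $C_V(R)$ or $V/C_V(R)$ has order $|V|^{1/n}$, so $|V|>\beta^n$. Either way $\beta^3\preceq|V|$, and so $\beta^4\prec v$.

\smallskip\noindent
{\sc Step 4: the other actions.} By (R) and (\ref{eq:seven}), $j=1$. The number $\beta'$ divides $\gcd(|V|-1,q^{D/2}-\varepsilon)$. Both $|V|$ and $q^{D/2}$ are powers of $\ell$. So either this gcd is at most $|V|^{1/2}+1$, or $\varepsilon=1$ and $q^{D/2}$ is a power of $|V|$.

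In the first alternative $\beta^2\preceq|V|$. By (R) and (\ref{eq:seven}), the action is extremal and $|V|=q^{2h+o(1)}$. As $q$ is odd, the minimal module dimensions force $T=\Omega(2h+1,q)$ with $h\le2$, and $|V|\ge q^{2h}$. The action is on one orbit of non-singular $1$-spaces of the orthogonal module. Exactly $q^{h-1}(q^h-\varepsilon)/2$ of these are perpendicular to a given one, so $\beta\le(q^h+1)/2$. Hence
\[
v\ge q^{2h}\cdot q^h(q^h-1)/2\ge(8-o(1))\beta^4,
\]
contrary to (\ref{eq:seven}).

In the second alternative, (\ref{eq:seven}) and $\beta<|V|$ force $|V|=q^N$ with $D=2N$, and $q^{3N}\preceq\beta^4$. We have $N\le120$ for exceptional groups. For classical groups, Step 2 gives $N\le8n/3$. So $N<210$, and Euler's function satisfies $\varphi(N)>N/4$. Now $\beta'$ divides $q^N-1$ and $|\bH^F|$. Hence $\Phi_N$ divides the order polynomials of $\bG^F$ and $\bH^F$, since otherwise $\beta'=O(q^{N-\varphi(N)})$.

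On the other hand, $L$ has a non-trivial module of order $q^N$. Comparison with the minimal modules \cite[Section 5.4]{KL} leaves $T=\PSL(N,q)$, $\PSp(N,q)$, $\POm^-(N,q)$, or $\PSU(N/2,q)$ with $N/2$ odd. Moreover $\bH^F$ contains a Singer torus, so it is of field extension type.

We solve $D=2N$ for these subgroups. One possibility is that $\bH$ is a torus in $\PSL(3,q)$, $\PSp(4,q)$, $\POm^-(6,q)$ or $\PSU(5,q)$; its rank is then at most $2N/3$. The others are as follows.
\[
\begin{array}{|l|l|l|}\hline
T&\text{type of }\bH^F&\text{restriction}\\ \hline
\PSL(4,q)&\GL(2,q^2)&d=q^4(q^3-1)(q-1)/2\\
\PSp(6,q)&\Sp(2,q^3)&d=q^6(q^4-1)(q^2-1)/3\\
\PSp(8,q),\ \POm^-(8,q)&\Sp(4,q^2),\ \mathrm O^-(4,q^2)&d=q^8(q^6-1)(q^2-1)/2\\
\PSp(6,q),\ \POm^-(10,q)&\GU(N/2,q)&\Phi_{N/2}\text{ does not occur in }|\bH^F|\\ \hline
\end{array}
\]
In every case $\beta'\le\gcd(q^N-1,d-1,|\bH^F|)=O(q^{2N/3})$. This contradicts $q^{3N}\preceq\beta^4$.

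\subsection{Proof of Theorem~\ref{bound}}

We have shown that, with finitely many exceptions, either $u=1$ or $2\le u<\beta<2m/5$. If $u=1$, then $k=m$, and the bound on $v$ is that of \cite{DD}. Otherwise $k<r<2m^2/5$ and $m\ge8$. Then (\ref{eq:v}) gives $v<4m^4/25\le(\binom m2-1)^2$. \qed

\section{Parameters and groups for $k^{(r)}=14,16,18$}

Let $m\in\{14,16,18\}$. Then $v$ and $u$ are odd, so $\gamma$ and $\delta$ are even. We run through the even $\gamma\le\delta$ with $\gamma\delta<m^2$, and the odd divisors $u$ of $(\gamma+m)(\delta+m)$. We keep those for which
\[
\beta=\frac{m(mu-1)-\gamma-\delta}{\gamma\delta}
\]
is an integer with $\beta\ge u$ and $u\mid m\beta-1$. The last condition says that $u\mid v$. Table~\ref{tab:par} gives the result.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|lll|}\hline
$m$&\multicolumn{3}{c|}{$v=cd$, followed by $(u,\beta)$}\\ \hline
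14&$3\cdot61\ (1,1)$&$5\cdot73\ (1,2)$&$9\cdot81\ (1,4)$\\
&$15\cdot85\ (1,7)$&$45\cdot89\ (1,22)$&$11\cdot261\ (3,5)$\\
&$57\cdot141\ (3,14)$&$143\cdot285\ (3,71)$&$37\cdot235\ (5,9)$\\
&$23\cdot837\ (9,11)$&$437\cdot873\ (9,218)$&$211\cdot1261\ (13,105)$\\
&$1345\cdot1793\ (55,224)$&$775\cdot3097\ (95,129)$&\\ \hline
16&$13\cdot37\ (1,2)$&$7\cdot103\ (1,3)$&$17\cdot113\ (1,8)$\\
&$119\cdot119\ (1,59)$&$17\cdot177\ (3,4)$&$15\cdot351\ (3,7)$\\
&$75\cdot371\ (3,37)$&$375\cdot375\ (3,187)$&$37\cdot205\ (5,6)$\\
&$45\cdot309\ (5,11)$&$105\cdot313\ (5,26)$&$1143\cdot1143\ (9,571)$\\
&$331\cdot1651\ (13,165)$&$273\cdot1905\ (15,136)$&$145\cdot1585\ (25,36)$\\
&$3447\cdot3447\ (27,1723)$&$745\cdot2233\ (35,186)$&$163\cdot4699\ (37,81)$\\
&$157\cdot5461\ (43,78)$&$805\cdot1341\ (63,67)$&$10359\cdot10359\ (81,5179)$\\
&$405\cdot6061\ (95,101)$&$4221\cdot12661\ (99,2110)$&$1989\cdot21869\ (171,994)$\\
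&$2431\cdot8911\ (209,405)$&$1449\cdot44889\ (351,724)$&$1431\cdot47191\ (369,715)$\\ \hline
18&$25\cdot49\ (1,4)$&$19\cdot145\ (1,9)$&$25\cdot769\ (5,12)$\\
&$133\cdot265\ (5,22)$&$77\cdot875\ (11,19)$&$253\cdot883\ (11,63)$\\
&$343\cdot2737\ (17,171)$&$1265\cdot20225\ (125,632)$&\\ \hline
\end{tabular}
\caption{Feasible parameters. Either factor may be the class size $c$.}\label{tab:par}
\end{table}

Each triple $(m,u,\beta)$ occurs once, and one factor properly divides the other only for $v=729$. Apart from that case, every non-trivial invariant partition is both minimal and maximal. The \emph{top group}, induced on the classes, and the \emph{bottom group}, induced on one class, are then primitive.

Primitive groups of odd degree were classified by Kantor \cite{K} and by Liebeck and Saxl \cite{LS}; for degrees below $4096$ see also \cite{CQR}. Table~\ref{tab:lie} lists the simple socles of Lie type that occur for the factors in Table~\ref{tab:par}.

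\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|rl|rl|rl|}\hline
5&$\PSL(2,4)$&45&$\PSL(2,9)$, $\PSU(4,2)$&253&$\PSL(2,23)$\\
7&$\PSL(3,2)$&57&$\PSL(2,19)$, $\PSL(3,7)$&273&$\PSL(3,16)$\\
9&$\PSL(2,8)$&73&$\PSL(3,8)$&285&$\PSL(2,19)$\\
11&$\PSL(2,11)$&85&$\PSL(4,4)$, $\PSp(4,4)$&351&$\PSL(2,27)$, $G_2(3)$, $\Omega(7,3)$\\
13&$\PSL(3,3)$&105&$\PSL(3,4)$, $\PSL(4,2)$&775&$\PSL(3,5)$\\
15&$\PSL(2,9)$, $\PSL(4,2)$&119&$\Omega^-(8,2)$&1431&$\PSL(2,53)$\\
17&$\PSL(2,16)$&133&$\PSL(3,11)$&5461&$\PSL(7,4)$\\ \hline
\end{tabular}
\caption{Degrees and candidate socles of Lie type.}\label{tab:lie}
\end{table}

\begin{proposition}\label{prop:sift}
If $\beta>1$, then $G$ has an abelian intransitive minimal normal subgroup, and $u=1$.
\end{proposition}

\begin{proof}
Suppose that $G$ is almost simple and quasiprimitive, and take a maximal invariant partition. By (F7), the socle appears in Table~\ref{tab:lie} with degree $d$. By (F2), $v\beta$ divides $|G|$. This leaves $\PSL(4,4)$ with $d=85$ and $\Omega(7,3)$ with $d=351$, both with $c=15$. The only non-abelian composition factor of a class stabiliser is $\PSL(3,4)$ or $\PSU(4,3)$ respectively. This is impossible, since a primitive group of degree $15$ has socle $A_6$, $A_7$, $A_8$ or $A_{15}$.

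Next let $N=T^j$ be a non-abelian minimal normal subgroup with orbits of size $c<v$. By Lemma~\ref{lem:orbits}, $\beta$ divides the number of non-trivial suborbits of $N$ on a class. In particular, $N$ is not $2$-transitive there.

If $j\ge2$ or $c=81$, then $c\in\{25,49,81,343\}$. By the list of subgroups of prime power index in simple groups \cite{Gur}, $N$ acts on a class as a product of $j\le3$ groups, each $2$-transitive. It has $2^j-1$ non-trivial suborbits, whereas $\beta\in\{4,12,171\}$. So $j=1$ and the bottom group is primitive. If $\beta=2$, then $c$ is prime and $N$ is $2$-transitive. If $\beta>2$, then Proposition~\ref{prop:nonab} shows that $T$ has Lie type and $\beta\mid|\Out(T)|$. Only $\PSL(2,16)$, with $c=17$ and $\beta=4$, satisfies this, and it too is $2$-transitive.

Thus $G$ has an abelian intransitive minimal normal subgroup $V$. If $u>1$, then Proposition~\ref{prop:ab} shows that $c=|V|$ is a prime power but not a prime, and that $d$ divides $|\GL(V)|$. The first condition leaves $(c,d)=(25,769)$ and $(343,2737)$. Both fail the second.
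\end{proof}

\section{Analysing the remaining cases}

\subsection{Spaces that are not projective planes}

Suppose that $\beta>1$. By Proposition~\ref{prop:sift}, we have $k=m$ and $v-1=\beta k(k-1)$. Take as classes the orbits of an abelian intransitive minimal normal subgroup $V$, and put $Y=C_G(V)$. By (F5), the kernel of $Y$ on the classes is $V$.

\begin{lemma}\label{lem:inv}
If an involution fixes $f$ points and exactly $\beta f$ lines, then $k-1\le f\le k+2$. This applies to every involution that lies in $Y$ or fixes all classes.
\end{lemma}

\begin{proof}
Let $\bar k$ be the mean number of fixed points on a fixed line. Each moved point, and each pair of fixed points, lies on exactly one fixed line. Hence
\[
v-f=\beta f(k-\bar k),\qquad f-1\ge\beta\bar k(\bar k-1).
\]
The equation gives $f\ge v/(\beta k+1)>k-2$. The inequality gives $v-f\le\beta(k-\bar k)(k+\bar k-1)$, so $f\le k+\bar k-1$. Therefore $\beta\bar k(\bar k-1)\le16+\bar k$. Thus $\bar k<4$ and $f\le k+2$.

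An involution in $Y$ fixes pointwise each class that it fixes. By Proposition~\ref{prop:ab}(a), the inner pairs on its fixed lines are exactly those in its fixed classes. Counting inner pairs shows that it fixes $bf/v=\beta f$ lines.

The kernel of $G$ on the classes has line orbits of length at most $c$, by the proof of Lemma~\ref{lem:orbits}. These are therefore the $V$-orbits. An involution $t$ in this kernel fixes $|C_V(t)|$ elements of every $V$-orbit on points or lines. Again it fixes $\beta f$ lines.
\end{proof}

\begin{proposition}\label{prop:721}
We have $(v,k)=(721,16)$, and $G$ is a Frobenius group $Z_{721}:Z_3$.
\end{proposition}

\begin{proof}
Suppose that $Y$ is intransitive. Proposition~\ref{prop:ab}(c) leaves only $(c,d)=(81,9)$ and $Y=V$. Then $X=G/V$ is irreducible in $\GL(4,3)$, a group of order $2^9\cdot3^6\cdot5\cdot13$. Its primitive quotient of degree $9$ has order prime to $7$, and so is affine. As $O_3(X)=1$, the kernel is non-trivial. It has odd order by Lemma~\ref{lem:inv}, since $f$ would be a multiple of $9$. So $X$ normalises a subgroup of order $5$ or $13$. This is impossible, as neither normaliser has order divisible by $9$. Thus $Y$ is transitive.

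For an involution in $Y$, the number $f$ is a multiple of $c$. Lemma~\ref{lem:inv} leaves $(c,d,f)=(5,73,15)$, $(19,145,19)$ and $(17,113,17)$. Every involution of $Y/V$ then fixes exactly $3$, $1$ or $1$ classes respectively. A primitive group of degree $73$ is affine or contains $\PSL(3,8)$ or $A_{73}$. One of degree $145$ contains $A_{145}$, and one of degree $113$ is affine or contains $A_{113}$. So only the last triple is possible, with an affine top group. In all other cases $Y$ has odd order, and so is soluble. Hence $d$ is a prime power, and $v\in\{365,481,729,1225,721,1921\}$.

\emph{The cases $v=365,481,729,1225$.} Here $|Y|$ is odd and $\beta$ is $2$ or $4$. The index $|Y:Y_\lambda|$ divides $\beta v$. By Proposition~\ref{prop:ab}(a), $Y_\lambda$ is therefore a point stabiliser in $Y$, and $Y$ has $\beta$ orbits on lines. Let $t\in G$ be an involution, fixing $f$ points and $e$ of these orbits.

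In each such orbit $t$ fixes a line $\lambda$. The group $Y_\lambda$ has an odd number of fixed points, so $t$ fixes one of them, say $\alpha$. The bijection $\alpha^y\mapsto\lambda^y$, for $y\in Y$, commutes with $t$. So $t$ fixes $f$ lines of the orbit. By coprime action, $C_Y(t)$ is transitive on these lines and $f$ divides $v$. Let each fixed line of the $i$th orbit carry $k_i$ fixed points. The $k_i$ are even, and the counts used in Lemma~\ref{lem:inv} give
\[
\sum_{i=1}^e(k-k_i)=v/f-1,\qquad \sum_{i=1}^ek_i(k_i-1)=f-1 .
\]
The first equation gives $f>k-2$, and $f\le r+k-3$ by (F4). This excludes $v=365$. For the other values, the first equation restricts the second sum as follows.
\[
\begin{array}{|c|ccccc|}\hline
(v,f)&(481,37)&(729,27)&(1225,25)&(1225,35)&(1225,49)\\ \hline
\sum k_i(k_i-1)&12,\ \ge180&2,\ \ge69&6,14,30,\ \ge120&2,\ \ge113&\ge60\\ \hline
\end{array}
\]
In no case is the sum equal to $f-1$.

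\emph{The cases $v=721,1921$.} The top group is affine, so $G$ has a cyclic regular normal subgroup $M\le Y$, and $G_\alpha$ is abelian. The group $M$ has $\beta$ regular orbits on lines, permuted transitively by $G_\alpha$. An involution in $G_\alpha$ fixes a line, and hence fixes all these orbits. So it fixes $\beta f$ lines, and Lemma~\ref{lem:inv} gives $15\le f\le18$, where $f\mid v$.

Let $v=1921$. Then $G_\alpha\le Z_{16}\times Z_{112}$ has only one involution, and it centralises $Z_{17}$. A Sylow $2$-subgroup of $G_\alpha$ is thus cyclic of order at most $16$, and $G_\alpha$ induces only squares modulo $17$. However, by (F1), each line has exactly one inner pair for the partition into $Z_{17}$-orbits. So $G$ is transitive on these pairs. This is impossible, as $-1$ is a square modulo $17$.

Hence $v=721$, and $G_\alpha\le Z_6\times Z_{102}$ has odd order. By (F4), an element of prime order fixing two points fixes precisely one $Z_7$-orbit pointwise, so its order divides $102$. By (F1), a line through two points of this orbit has $14$ points outside it. So the order also divides $14$, a contradiction. Thus $G$ is a Frobenius group. As $|G_\alpha|$ is odd, divides $6$ and is divisible by $\beta=3$, it equals $3$.
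\end{proof}

\subsection{The projective plane}

The only entry of Table~\ref{tab:par} with $\beta=1$ has $(v,k)=(183,14)$.

\begin{proposition}\label{prop:plane}
If $(v,k)=(183,14)$, then $\cS=\PG(2,13)$.
\end{proposition}

\begin{proof}
In a plane of non-square order every involution is a perspectivity. By Wagner's theorem \cite{W}, a finite plane with a transitive group containing a non-trivial perspectivity is Desarguesian. Cyclic planes of order $13$ are also Desarguesian (see \cite{HS}). So we may assume that $|G|$ is odd, and it suffices to find a cyclic regular group of collineations.

A minimal normal subgroup $V$ has order $3$ or $61$. If it has order $3$, then it is central, and together with an element of order $61$ it generates the required group. Suppose that $|V|=61$, and take a $3$-element $\sigma$ moving the $V$-orbits. Its cube centralises $V$ and fixes a point in each orbit, so $\sigma^3=1$. Thus $V\langle\sigma\rangle$ is regular, and we may assume that it is non-abelian.

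Write its elements as $(x,i)\in\mathbb Z_{61}\times\mathbb Z_3$, with $(x,i)(y,j)=(x+\omega^iy,i+j)$ and $\omega=13$. The lines are the right translates of a difference set $B=\bigcup_i(B_i\times\{i\})$. Each of $BB^{-1}$ and $B^{-1}B$ covers every non-identity element once. So $\sum|B_i|=14$ and $\sum|B_i|^2=74$. After translating on both sides, and passing to the dual plane if necessary, we may assume that $(|B_0|,|B_1|,|B_2|)=(7,4,3)$ and that $B_1$ and $B_2$ each have sum zero.

Multiplication $\tau$ by $\omega^{-1}$ permutes the $30$ pairs $\{\pm z\}$, $z\ne0$, in orbits of length $3$, which we call \emph{triples}. Let $f_i$ be the indicator function of the differences of $B_i$ on these pairs. The two covering properties give
\[
f_0+f_1+f_2=1=f_0+\tau f_1+\tau^2f_2 .
\]
Hence $f_1-\tau^2f_2$ is constant on each triple. These constants have sum $(6-3)/3=1$.

Suppose that none of them is $-1$. Then three of the six edges joining points of $B_1$ have differences forming a triple. The other three have the differences of a multiple of $B_2$, so they sum to zero with suitable signs. They lie in distinct triples, because $f_1$ and $f_2$ have disjoint supports.

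Two adjacent edges of the first kind, directed away from their common vertex, have differences $z$ and $\pm\omega^iz$ with $i=1$ or $2$. With the minus sign, the third side is also of the first kind. With the plus sign, its difference lies in the triple of $(1-\omega)z$. So a star or a path of the first kind would put two of the other edges in one triple. Hence the edges of the first kind form a triangle, and a translate of $B_1$ is $\{w,\omega w,\omega^2w,y\}$. The signed sum gives $y=0$ or $y=-2\omega^iw$. In either case two edges at $y$ have differences in the same triple, a contradiction.

So some constant is $-1$, and the support of $f_2$ is a triple. Thus $f_2$ and $f_1$ are $\tau$-invariant. Write $p_n$ for the $n$th power sum. For $i=1,2$, the differences of $B_i$ have $p_2=p_4=0$. As $p_1(B_i)=0$, this gives $p_2(B_i)=p_4(B_i)=0$. By Newton's identities, $\omega B_1=B_1$ and $\omega B_2=B_2$.

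The lists $B_1-\omega B_0$, $B_2-\omega B_1$ and $B_0-\omega B_2$ together cover $\mathbb Z_{61}$ once. Summing $n$th powers, for $n=1,2,4,5,7$ in turn, gives $(3+4(-\omega)^n)\,p_n(B_0)=0$. The coefficients are $12,8,55,59,12$ modulo $61$. So these power sums vanish, and $\omega B_0=B_0$ as well.

Thus $(0,1)$ normalises $B$, and left multiplication by $(0,1)$ is a collineation. It commutes with $V$ and permutes the three $V$-orbits cyclically. Together with $V$ it generates a cyclic regular group.
\end{proof}

\subsection{Proof of Theorem~\ref{class} and concluding remarks}

Table~\ref{tab:par} and Propositions~\ref{prop:sift}, \ref{prop:721} and~\ref{prop:plane} together prove Theorem~\ref{class}.

Every known example has $k=k^{(r)}$, and it is natural to ask whether this always holds. We have not proved it. It is now established for $k^{(r)}\le12$ and for $k^{(r)}=14,16,18$, so Theorem~\ref{bound} has no exceptions with these values. In general our proof gives no explicit bound on the possible exceptions.

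For soluble groups the argument comes closer. Fix $\eta>0$. Step 1 of Subsection~\ref{sub:abelian}, with this value of $\eta$, shows that only finitely many spaces with $G$ soluble have $u>1$ and $\beta\ge v^\eta$, since $X$ has no components. With (\ref{eq:v}), this gives $k\le(k^{(r)})^{1+o(1)}$ whenever $G$ is soluble.

\end{document}
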